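\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\bar x}
\newcommand{\bu}{\bar u}
\newcommand{\by}{\bar y}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Exact Bounds on the Flavor Asymmetry of Parton Distributions in Pseudoscalar Mesons with Light-Front Constituent Quark Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the heavier quark of a pseudoscalar meson has the larger parton distribution function (PDF) at every momentum fraction $1/2<x<1$. The setting is the light-front constituent quark model with any symmetric vertex that is a positive superposition of simple poles beyond the quark mass shells. The result includes the quark spin, and it holds for both the valence PDF and the covariant one-loop PDF. For the valence wave function, the valence PDF and the distribution amplitude (DA) we find the best possible upper and lower bounds on the asymmetry. They involve no parameter other than the quark and meson masses. We then drop the vertex ansatz and prove the lower bounds for the exact ground state of the scalar ladder Bethe--Salpeter equation with massive exchange. The leading-twist DA has no definite ordering: for the kaon model of de Melo, Ahmed and Tsushima, which we evaluate in closed form, its asymmetry changes sign at large $x$.
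\end{abstract}

\section{INTRODUCTION}

The pion and the kaon are the lightest hadrons, and they differ mainly by the mass of one valence quark. Hard processes probe their long-distance structure through parton distribution functions (PDFs) and distribution amplitudes (DAs)~\cite{LB}. The asymmetry of the kaon distributions under $x\to1-x$ is therefore a direct measure of flavor-SU(3) breaking.

De Melo, Ahmed and Tsushima~\cite{MAT} computed this asymmetry numerically with the symmetric two-pole vertex of Refs.~\cite{MFPS,Yabusaki}, a vertex later applied also to charmed mesons~\cite{Moita}. A shift of momentum toward the strange quark is found as well in nonlocal chiral and light-front models~\cite{Nam,Li,Ridwan}, in Dyson--Schwinger studies~\cite{Nguyen,Chen} and on the lattice~\cite{Miller}; see Ref.~\cite{Review} for the present status.

Two later works are closest to ours. Xu, Chang, Roberts and Zong~\cite{Xu} reduced the wave function for a superposition of simple poles to parameter integrals, and evaluated it for a fitted weight. Eichmann, Ferreira and Stadler~\cite{EFS} solved the scalar ladder Bethe--Salpeter equation numerically with unequal masses, and observed a tilt toward the heavier particle.

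Each of these results refers to chosen inputs. They leave open whether the masses force the sign of the asymmetry, whether it has that sign at every $x$, and how large it can be. We are not aware of an earlier proof of any of these properties. Here we settle all three for an infinite-dimensional class of symmetric vertices that contains the vertex of Ref.~\cite{MAT}. We also prove the tilt observed in Ref.~\cite{EFS}, for every binding energy and every nonzero exchange mass.

The next section defines the model, and the last one gives the results with their proofs.

\section{The Model}

Quarks 1 and 2 have momenta $k_1+k_2=P$ and masses $m_1>m_2$, and $P^2=M^2$. In the $K^+$ they are the $\bar s$ and the $u$. We assume
\begin{equation}
m_1-m_2\le M<m_1+m_2 , \label{stab}
\end{equation}
so that neither the meson nor the heavy quark can decay. We take $\vec P_\perp=0$ and write
\begin{gather*}
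x=k_1^+/P^+,\qquad \bx=1-x,\qquad \xi=2x-1,\qquad \kappa=k_\perp^2,\qquad D_i=m_i^2-k_i^2-i0,\\
m_0^2=\tfrac12(m_1^2+m_2^2),\qquad \varepsilon=\tfrac12(m_1^2-m_2^2)>0,\qquad c=M^2-(m_1-m_2)^2\ge0 .
\end{gather*}
A bar on any other fraction also means one minus that fraction.

The Bethe--Salpeter amplitude is $S_1(k_1)\gamma^5\Lambda\,S_2(-k_2)$, with free propagators $S_i$ and a vertex of Nakanishi form~\cite{Nakanishi,Xu},
\begin{equation}
\Lambda=\int\frac{d\rho(u,\gamma)}{\gamma-\bu k_1^2-uk_2^2-i0}
=\int\frac{d\rho(u,\gamma)}{s+\bu D_1+uD_2},\qquad s=\gamma-\bu m_1^2-um_2^2 , \label{vertex}
\end{equation}
where $0\le u\le1$. We call the vertex \emph{admissible} if $\rho$ is a nonzero finite positive measure, is invariant under $u\to\bu$ at fixed $\gamma$, and has $s\ge0$ on its support. The second condition is the exchange symmetry. The third excludes singularities when both quarks are below their mass shells. Adding $s\ge0$ at $u$ and at $\bu$ gives $\gamma\ge m_0^2$.

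The vertex of Ref.~\cite{MAT} has equal weights at $u=0,1$ and $\gamma=m_R^2$. With $m_1=440$~MeV, $m_2=220$ or $250$~MeV and $m_R=600$~MeV it is admissible, and the kaon satisfies Eq.~(\ref{stab}).

\paragraph{Wave function.}
With $\omega=P^+k_1^-$ one has $D_1=m_1^2+\kappa-x\omega-i0$ and $D_2=m_2^2+\kappa-\bx(M^2-\omega)-i0$. The combination
\begin{equation}
D=\bx D_1+xD_2=\kappa+\Delta(x),\qquad \Delta(x)=m_0^2-\varepsilon\xi-x\bx M^2 ,
\end{equation}
does not depend on $\omega$. It is positive because $M<m_1+m_2$. The light-front projection is $\PP[f]=\int d\omega\,f/(2\pi i)$, for $0<x<1$.

The pole of $1/D_2$ lies in the upper half-plane and that of $1/D_1$ in the lower one. In the denominator of Eq.~(\ref{vertex}) the coefficient of $\omega$ is $u-x$. For $u<x$ we close the contour above and meet only $D_2=0$, where $D_1=D/\bx$. For $u>x$ we close it below and meet only $D_1=0$, where $D_2=D/x$. Thus, for $n=1,2$,
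\begin{equation}
\PP\Big[\frac{1}{D_1D_2(s+\bu D_1+uD_2)^n}\Big]=\frac{1}{D(s+DR)^n},\qquad
R(x,u)=\max\Big(\frac{\bu}{\bx},\frac ux\Big)\ge1 . \label{proj}
\end{equation}
The function $R$ is familiar from the Wick--Cutkosky model~\cite{WC}. It satisfies
\begin{equation}
R(\bx,\bu)=R(x,u),\qquad\text{and}\qquad R(x,u)\le R(x,\bu)=u/\bx\quad\text{for }x,u\ge\tfrac12 . \label{R}
\end{equation}
The momentum part of the valence wave function is then
\begin{equation}
\psi(x,\kappa)=\PP\Big[\frac{\Lambda}{D_1D_2}\Big]=\frac{W(x,D)}{D},\qquad
W(x,D)=\int\frac{d\rho}{s+DR(x,u)} . \label{psi}
\end{equation}
The integrand falls at least as $\omega^{-2}$, so both closures give the same $\psi$. The choice of which quark is put on shell therefore produces no asymmetry by itself.

\paragraph{Distributions.}
Let $A(x)=\bx m_1+xm_2$. The trace with $\gamma^+\gamma^5$ gives the factor $m_1k_2^++m_2k_1^+=P^+A$. The on-shell spin sum is $4(k_1\cdot k_2+m_1m_2)=2(\kappa+A^2)/x\bx$, and $\kappa+A^2=D+cx\bx$. Up to normalization, the leading-twist DA and the valence PDF are
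\begin{equation}
\phi(x)=A(x)\int_0^\infty\! d\kappa\,\psi,\qquad
q_{\rm val}(x)=\int_0^\infty\! d\kappa\,(D+cx\bx)\,\psi^2 . \label{defs}
\end{equation}
The wave function displayed in Eq.~(4) of Ref.~\cite{MAT} is $x\bx\psi$, so Eq.~(5) of that paper defines
\begin{equation}
\hat\phi(x)=x\bx\int_0^\infty\! d\kappa\,\psi .
\end{equation}

The overlap $q_{\rm val}$ contains only the valence part of the quark loop. The Dirac trace of the whole loop, with its two denominators, is proportional to
\[
T=\frac{2(k_1\cdot k_2+m_1m_2)}{D_1D_2}=\frac{D_1+D_2+c}{D_1D_2}.
\]
Inserting $\gamma^+$ in line $i$ amounts to differentiating the first form of $T$ with respect to $P^+k_i^-$. This gives
\[
T_1=\frac1{D_1D_2}+\frac{x}{D_1^2}+\frac{cx}{D_1^2D_2},\qquad
T_2=\frac1{D_1D_2}+\frac{\bx}{D_2^2}+\frac{c\bx}{D_1D_2^2},
\]
and $\partial_\omega T=T_1-T_2$ at fixed $P$. In the covariant PDF of Refs.~\cite{Chang,Chen,Xu} (Eq.~(21) of Ref.~\cite{Xu}) the derivative acts on the struck line and on one vertex. An integration by parts turns it into the average of the two triangle diagrams,
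\begin{equation}
q_{\rm cov}(x)=\int_0^\infty\! d\kappa\,\PP[\Lambda^2T_1+T\Lambda\,\partial_\omega\Lambda]
=\frac12\int_0^\infty\! d\kappa\,\PP[\Lambda^2(T_1+T_2)] . \label{cov}
\end{equation}
With either definition, the kaon PDFs are $\bar s_K(x)=q(x)$ and $u_K(x)=q(\bx)$.

\section{Results and discussions}

In the three theorems $1/2<x<1$. We abbreviate $\Delta=\Delta(x)$, $\Delta'=\Delta(\bx)=\Delta+2\varepsilon\xi$, $D'=\kappa+\Delta'$ and $C=cx\bx$.

\begin{theorem}[Optimal bounds]
For every admissible vertex and every $\kappa\ge0$,
\begin{gather}
\frac{D'}{D}\le\frac{\psi(x,\kappa)}{\psi(\bx,\kappa)}\le\Big(\frac{D'}{D}\Big)^2 , \label{b1}\\
1<\frac{q_{\rm val}(x)}{q_{\rm val}(\bx)}\le\Big(\frac{\Delta'}{\Delta}\Big)^3\,\frac{3\Delta+2C}{3\Delta'+2C} , \label{b2}\\
1<\frac{\hat\phi(x)}{\hat\phi(\bx)}\le\frac{\Delta'}{\Delta},\qquad
\frac{A(x)}{A(\bx)}<\frac{\phi(x)}{\phi(\bx)}\le\frac{A(x)\,\Delta'}{A(\bx)\,\Delta} . \label{b3}
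\end{gather}
None of these bounds can be improved within the admissible class.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} We show that $W(x,D)\ge W(\bx,D')$. For $y\in\{x,\bx\}$ and $u<y$ define
\begin{equation}
B_i(y,u)=\by\gamma+\bu(\kappa-x\bx M^2)+(y-u)m_i^2 .
\end{equation}
By substitution, the denominator of $W$ equals $B_2(y,u)/\by$ at fraction $y$ and parameter $u$. It equals $B_1(y,u)/\by$ at fraction $\by$ and parameter $\bu$. In particular $B_1>B_2>0$.

Split the integral in Eq.~(\ref{psi}) where the parameter equals the fraction, and use the symmetry of $\rho$ in the upper part. Any weight at the splitting point has the denominator $\gamma+\kappa-x\bx M^2$ for both fractions and cancels. What remains is
\begin{equation}
W(x,D)-W(\bx,D')=J(x)-J(\bx),\qquad
J(y)=2\varepsilon\int_{u<y}d\rho\,\frac{\by(y-u)}{B_1B_2} . \label{J}
\end{equation}
The range $\bx\le u<x$ contributes only to $J(x)$. For $u<\bx$ we compare the two integrands. With $\Sigma=B_1+B_2$ and $\delta=B_1-B_2=2\varepsilon(y-u)$,
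\begin{equation}
\bx(x-u)-x(\bx-u)=u\xi\ge0,\qquad
\Sigma(\bx)-\Sigma(x)=2\xi(\gamma-m_0^2)\ge0,\qquad
\delta(x)>\delta(\bx)>0 . \label{three}
\end{equation}
For $\Sigma>\delta>0$, the function $1/B_1B_2=4/(\Sigma^2-\delta^2)$ decreases with $\Sigma$ and increases with $\delta$. Hence $J(x)\ge J(\bx)$, which is the lower bound in Eq.~(\ref{b1}). Both $1/D$ and $(D+C)/D^2$ decrease strictly with $D$, so integration over $\kappa$ gives the lower bounds in Eqs.~(\ref{b2}) and (\ref{b3}).

\emph{Upper bounds.} Now treat $D>0$ as an independent variable. Pair $u\ge1/2$ with $\bu$. Let $s_+\ge s_-$ be their values of $s$, and put $R_-=R(x,u)\le R_+=R(x,\bu)$. The pair contributes
\[
\frac1{s_++DR_-}+\frac1{s_-+DR_+}\quad\text{to }W(x,D),\qquad
\frac1{s_++DR_+}+\frac1{s_-+DR_-}\quad\text{to }W(\bx,D).
\]
The two denominators have the same sum in both expressions, and are at least as far apart in the second. By convexity $W(x,D)\le W(\bx,D)$. Also $U(D)=DW(\bx,D)$ is nondecreasing, because $s\ge0$. Thus $DW(x,D)\le U(D)\le U(D')$, which is the upper bound in Eq.~(\ref{b1}).

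For a weight $w(D)>0$ and $p>0$, the same two facts give
\[
\frac{\int_\Delta^\infty w\,[DW(x,D)]^p\,dD}{\int_{\Delta'}^\infty w\,U^p\,dD}
\le1+\frac{U(\Delta')^p\int_\Delta^{\Delta'}w\,dD}{U(\Delta')^p\int_{\Delta'}^\infty w\,dD}
=\frac{\int_\Delta^\infty w\,dD}{\int_{\Delta'}^\infty w\,dD}.
\]
The choice $p=2$, $w=(D+C)/D^4$ yields Eq.~(\ref{b2}). The choice $p=1$, $w=1/D^2$ yields Eq.~(\ref{b3}).

\emph{Optimality.} Put all the weight at $u=1/2$ and one value of $\gamma$. Then $W=1/(s+D/2\bx)$ is the same function of $D$ for both fractions. For $s=0$ the product $DW$ is constant, and every upper bound is an equality. For $s\to\infty$ one has $sW\to1$ at fixed $D$. Moreover $s\int d\kappa\,\psi$ and $s^2q_{\rm val}$ both equal $\ln s+O(1)$ for either fraction. So every lower bound is approached.
\end{proof}

Some condition on the position of the poles is necessary. For the two-pole vertex, Eq.~(\ref{J}) has the sign of $2(m_R^2-m_0^2)(\kappa-x\bx M^2)+m_R^4-m_1^2m_2^2$. If $m_R<m_0$, the lower bound in Eq.~(\ref{b1}) therefore fails at large $\kappa$.

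The symmetry, on the other hand, can be relaxed. Extra positive weight at $u\ge1/2$ and $s\ge0$ preserves the lower bounds, since $DR(x,u)\le D'R(\bx,u)$ by Eq.~(\ref{R}). This covers the skewed kaon weight fitted in Ref.~\cite{Xu}.

We next include the contributions beyond the valence overlap.

\begin{theorem}[Covariant PDF]
For every admissible vertex, $q_{\rm cov}(x)>q_{\rm cov}(\bx)$.
\end{theorem}

\begin{proof}
One Feynman parameter gives $\Lambda^2=\int d\rho_2\,(s+\bu D_1+uD_2)^{-2}$. The measure $\rho_2$ arises from convex combinations of two points $(u,\gamma)$, so it is again positive and symmetric, with $s\ge0$. We write $q_{\rm cov}=Q_a+\int d\kappa\,Q_b$, where $Q_a$ comes from the terms $x/D_1^2$ and $\bx/D_2^2$ of Eq.~(\ref{cov}).

\emph{The part $Q_a$.} The term $\bx/D_2^2$ vanishes for $u>x$, since all poles then lie on one side. For $u<x$ the double pole gives $2(x-u)/[\bx(s+DR)^3]$, and its $\kappa$ integral is $\bx^2(x-u)/(\bu B_2^2)$ at $\kappa=0$. The term $x/D_1^2$ is the mirror image. As in Eq.~(\ref{J}), $Q_a(x)-Q_a(\bx)=J_a(x)-J_a(\bx)$, with
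\[
J_a(y)=\varepsilon\int_{u<y}\frac{d\rho_2}{\bu}\,[\by(y-u)]^2\,\frac{16\,\Sigma}{(\Sigma^2-\delta^2)^2}\bigg|_{\kappa=0}.
\]
The last factor decreases with $\Sigma$ and increases with $\delta$. Equation~(\ref{three}) then gives $Q_a(x)\ge Q_a(\bx)$.

\emph{The part $Q_b$.} For $n=2$, Eq.~(\ref{proj}) equals $\int_0^\infty d\alpha\,e^{-\alpha D}\int_0^{\alpha/R}dt\,t\,e^{-st}$. The derivatives $-\partial/\partial m_1^2$ and $-\partial/\partial m_2^2$ at fixed $\gamma$ square the propagators. They insert the factors $\alpha\bx-t\bu$ and $\alpha x-tu$, which are nonnegative for $t\le\alpha/R$. With $z=2u-1$ we obtain
\[
Q_b=\int d\rho_2\int_0^\infty\! d\alpha\,e^{-\alpha D}\int_0^{\alpha/R}\!dt\,t\,e^{-st}G_z(t),\qquad
G_z(t)=1+c\,\alpha x\bx-\frac c4\,t(1-\xi z)\ge1 .
\]
Here $s=s_0+\varepsilon z$ with $s_0=\gamma-m_0^2\ge0$. The contribution of a pair $u\ge1/2$, $\bu$ to $Q_b(x)-Q_b(\bx)$ is $2\int d\alpha\,e^{-\alpha(D+D')/2}(I_1+I_2)$, where
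\begin{align*}
I_1&=\int_0^{\alpha/R(x,u)}\!dt\;t\,e^{-s_0t}\,G_z(t)\,\sinh[\varepsilon(\alpha\xi-zt)],\\
I_2&=\int_0^{\alpha\bx/u}\!dt\;t\,e^{-s_0t}\,G_{-z}(t)\,\sinh[\varepsilon(\alpha\xi+zt)].
\end{align*}
Only the integrand of $I_1$ can be negative. This happens for $z>0$ at $t=t_0+t'$, with $t_0=\alpha\xi/z$ and $t'>0$. We show that the integrand of $I_2$ at $t'$ compensates it.

Since $t\le\alpha x/u$,
\[
t'\le\frac{\alpha(z-\xi)}{2uz}\le\frac{\alpha\bx}{u},
\]
so $t'$ lies in the range of $I_2$. From $z\le u$ and $z-\xi\le1-\xi z$ we also get $2\xi zt'\le t_0(1-\xi z)$. Hence
\[
G_{-z}(t')-G_z(t_0+t')=\frac c4\,[\,t_0(1-\xi z)-2\xi zt'\,]\ge0 .
\]
Finally, $s_0\ge0$ and $\sinh(a)/a$ increases for $a>0$, so
\[
(t_0+t')\,e^{-s_0(t_0+t')}\sinh(\varepsilon zt')\le t'\,e^{-s_0t'}\sinh[\varepsilon z(t_0+t')] .
\]
Thus $I_2$ is at least as large as the negative part of $I_1$ in absolute value. The positive part of $I_1$ does not vanish, so $I_1+I_2>0$.
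\end{proof}

So far the vertex was an input. We now let it solve the Wick-rotated scalar ladder equation
\begin{equation}
\Lambda(k)=\lambda\int\frac{d^4k_1}{\pi^2}\,V(k-k_1)\,\chi(k_1),\qquad
\chi=\frac{\Lambda}{D_1D_2},\qquad V(p)=\int_0^\infty\! d\beta\,g(\beta)\,e^{-\beta p^2}. \label{BS}
\end{equation}
Here $D_i=k_i^2+m_i^2$, $P=(\vec0,iM)$ and $k_1=\eta P+\ell$, with $\ell$ real and $\eta=m_1/(m_1+m_2)$. We assume that $g$ is continuous on $[0,\infty)$ and that $0<g(\beta)\le g_0e^{-\nu\beta}$ for $\beta>0$, with $\nu>0$. The exchange of a boson of mass $\sqrt\nu$ is the case $g=e^{-\nu\beta}$. The ground state at mass $M$ is the solution with the smallest $|\lambda|$, among those whose Fourier transform $\tilde\chi$ with respect to $\ell$ is bounded.

\begin{theorem}[Dynamical vertex]
For $0<M<m_1+m_2$, the ground state of Eq.~(\ref{BS}) exists and is unique up to a factor. Its light-front wave function is positive, and
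\begin{equation}
\frac{\psi(x,\kappa)}{\psi(\bx,\kappa)}>\frac{D'}{D}>1\qquad\text{for all }\kappa\ge0 . \label{dyn}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Reduction.} We use a Schwinger-parameter representation, of the kind employed in Ref.~\cite{Rad}:
\begin{equation}
\chi=\int_0^1du\int_0^\infty d\alpha\,\alpha^2\,Y(\alpha,u)\,e^{-\alpha(\bu D_1+uD_2)},\qquad
\bu D_1+uD_2=(k_1-uP)^2+\Delta(u). \label{Schw}
\end{equation}
One has ${\rm Re}\,D_i\ge\ell^2+b$ for some $b>0$, so the integrals converge absolutely for bounded $Y$. The Gaussian integral in Eq.~(\ref{BS}), followed by the substitution $t=\alpha\beta/(\alpha+\beta)$, gives $\Lambda=\lambda\int du\,dt\,Z(t,u)\,e^{-t(\bu D_1+uD_2)}$, where
\begin{equation}
Z(t,u)=\int_t^\infty d\alpha\;g\Big(\frac{\alpha t}{\alpha-t}\Big)\,e^{-(\alpha-t)\Delta(u)}\,Y(\alpha,u). \label{Z}
\end{equation}
Division by $D_1D_2$ integrates over all increments of the two Schwinger parameters $(t\bu,tu)$. The point $(\alpha\bx,\alpha x)$ is reached exactly when $t\le\alpha/R(x,u)$. So Eq.~(\ref{Schw}) solves Eq.~(\ref{BS}) if
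\begin{equation}
Y=\lambda\TT Y,\qquad(\TT Y)(\alpha,x)=\frac1\alpha\int_0^1du\int_0^{\alpha/R(x,u)}dt\,Z(t,u). \label{T}
\end{equation}

\emph{An invariant cone.} Let $\mathcal B$ be the space of real continuous functions on $[0,\infty)\times[0,1]$ that vanish as $\alpha\to\infty$, with the supremum norm. Let $\mathcal K$ be the closed cone of those with $Y(\alpha,u)\ge Y(\alpha,\bu)\ge0$ for $u\ge1/2$. For such $u$ one has $\Delta(u)\le\Delta(\bu)$, so $Y\in\mathcal K$ implies $Z(t,u)\ge Z(t,\bu)\ge0$. By Eq.~(\ref{R}),
\[
(\TT Y)(\alpha,x)-(\TT Y)(\alpha,\bx)=\frac1\alpha\int_{1/2}^1du\int_{\alpha/R(x,\bu)}^{\alpha/R(x,u)}dt\,[Z(t,u)-Z(t,\bu)]\ge0 .
\]
Hence $\TT$ preserves the inequalities that define $\mathcal K$.

\emph{Existence.} We use the Krein--Rutman theorem~\cite{KR}. It states that a compact operator with positive spectral radius, which preserves a closed cone whose span is dense, has that radius as an eigenvalue, with an eigenvector in the cone. Three hypotheses remain to be checked.

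(i) By dominated convergence, the kernel of Eq.~(\ref{Z}) depends continuously on $(t,u)$ as an element of $L^1(d\alpha)$. The functions $Z$ with $\|Y\|\le1$ are therefore equicontinuous. They obey $|Z|\le g_0e^{-\nu t}/\min_u\Delta(u)$, since $\alpha t/(\alpha-t)\ge t$. Now $\TT Y=\int du\,R^{-1}\int_0^1d\tau\,Z(\alpha\tau/R,u)$, and $R^{-1}\le1$ is continuous in the fraction for $0<u<1$. So the functions $\TT Y$ are equicontinuous and bounded by a constant times $\min(1,1/\alpha)$. By the Arzel\`a--Ascoli theorem, $\TT$ is compact on $\mathcal B$.

(ii) Take $Y_*\ge0$, not zero, with compact support in $(0,\infty)\times(0,1)$. Then $\TT Y_*>0$ on that open set, so $\TT Y_*\ge c_*Y_*$ for some $c_*>0$. Iteration shows that the spectral radius is at least $c_*$.

(iii) Given $Y\in\mathcal B$, put $N=|Y(\alpha,u)|+|Y(\alpha,\bu)|+\theta(u-\frac12)\,|Y(\alpha,u)-Y(\alpha,\bu)|$. Both $N$ and $Y+N$ lie in $\mathcal K$, so $\mathcal K$ spans $\mathcal B$.

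Thus Eq.~(\ref{T}) has a nonzero solution $Y_0\in\mathcal K$ with some $\lambda_0>0$.

\emph{It is the ground state.} The Fourier transform of the exponential in Eq.~(\ref{Schw}), at separation $r$, is
\begin{equation}
(4\pi\alpha)^{-2}\exp\big[-r^2/4\alpha-\alpha\Delta(u)+i(u-\eta)P\cdot r\big]. \label{FT}
\end{equation}
It is positive, because $iP\cdot r$ is real, and it is at most $(4\pi\alpha)^{-2}e^{-\alpha b}$. Hence $\tilde\chi_0$ is positive and bounded. In coordinate space Eq.~(\ref{BS}) reads $\tilde\chi=\lambda\,\tilde G*(\tilde V\tilde\chi)$. The transform $\tilde G$ of $1/D_1D_2$ is positive by Eq.~(\ref{FT}), and $\tilde V$ is positive, even and integrable.

The function $h(r)=\tilde V(r)\tilde\chi_0(-r)>0$ is an integrable left eigenfunction with the same $\lambda_0$. For any bounded solution, integrating $|\tilde\chi|\le|\lambda|\,\tilde G*(\tilde V|\tilde\chi|)$ against $h$ gives $|\lambda|\ge\lambda_0$. Equality forces $\tilde\chi$ to have a constant phase, and then $\lambda=\lambda_0$. Subtract from such a solution the multiple of $\tilde\chi_0$ that makes it orthogonal to $h$. The remainder must again have a constant phase, so it vanishes.

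\emph{The wave function.} The amplitude $e^{i\eta P\cdot r}\tilde\chi_0$ depends only on $r^2$ and $P\cdot r$, and by Eq.~(\ref{FT}) it is entire in $P\cdot r$. It therefore continues to the light front, where $r^2=r_\perp^2$ and $u$ is the momentum fraction. The transverse Fourier transform gives $\psi=\int_0^\infty d\alpha\,\alpha\,Y_0(\alpha,x)e^{-\alpha D}$. With Eq.~(\ref{T}),
\[
W(x,D)=D\int_0^\infty d\alpha\,\alpha\,Y_0(\alpha,x)\,e^{-\alpha D}=\lambda_0\int du\,dt\,Z(t,u)\,e^{-tDR(x,u)} .
\]
The first form gives $W(x,D)\ge W(\bx,D)$. The second shows that $W$ is positive and strictly decreasing in $D$. Hence $W(x,D)>W(\bx,D')$, which is Eq.~(\ref{dyn}).
\end{proof}

For scalar constituents, Eq.~(\ref{dyn}) orders both the DA $\int d\kappa\,\psi$ and the valence PDF $x\bx\int d\kappa\,\psi^2$. If this $\psi$ is used in Eq.~(\ref{defs}) and Eq.~(\ref{stab}) holds, all the lower bounds of Theorem~1 follow as before.

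\paragraph{Moments and evolution.}
In all these cases $\bar s_K-u_K$ changes sign exactly once, at $x=1/2$. Consequently, for every $n>0$,
\[
\langle x^n\rangle_{\bar s}-\langle x^n\rangle_u=\int_{1/2}^1dx\,(x^n-\bx^n)\,[q(x)-q(\bx)]>0 .
\]
This is the ordering seen on the lattice~\cite{Miller}.

Leading-order, mass-independent nonsinglet evolution to a higher scale multiplies the $n$th moment by $\exp[\tau\int_0^1dy\,(y^n-1)(1+y^2)/(1-y)]$, with $\tau\ge0$. By the L\'evy--Khintchine formula these factors are the moments of a probability measure on $(0,1]$. The evolved difference at $x$ is thus a positive combination of initial values at fractions not smaller than $x$. So the moment inequalities, and $\bar s_K(x)\ge u_K(x)$ for $x\ge1/2$, hold for the nonsinglet distributions at all higher scales.

At the model scale, the upper bound in Eq.~(\ref{b2}) tends to $(m_1/m_2)^4$ as $x\to1$. The same power of the mass ratio appears in the endpoint estimate of $u_K/u_\pi$ in Ref.~\cite{Nguyen}.

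\paragraph{The two-pole vertex.}
For the vertex of Ref.~\cite{MAT}, put $w_1=\bx$, $w_2=x$ and $\Delta_i=\Delta+w_i(m_R^2-m_i^2)$. Equation~(\ref{psi}) gives $W=\sum_iw_i/(\kappa+\Delta_i)$. For all $0<x<1$,
\begin{align}
\phi(x)&=A(x)\sum_{i=1}^2\frac{\ln(\Delta_i/\Delta)}{m_R^2-m_i^2},\qquad
\hat\phi(x)=\frac{x\bx}{A(x)}\,\phi(x), \label{cf1}\\
q_{\rm val}(x)&=\sum_{i,j=1}^2w_iw_j\,\big[L(\Delta,\Delta_i,\Delta_j)+cx\bx\,L(\Delta,\Delta,\Delta_i,\Delta_j)\big]. \label{cf2}
\end{align}
Here $L(a_1,\dots,a_n)=\int_0^\infty d\kappa\prod_i(\kappa+a_i)^{-1}=-\sum_i\ln a_i\big/\prod_{j\ne i}(a_j-a_i)$, with coinciding arguments understood as limits. Table~1 compares these formulas with the bounds.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline\hline
\multicolumn{7}{|l|}{Table 1: Kaon asymmetries from Eqs.~(\ref{cf1}), (\ref{cf2}) and the bounds of Theorem 1}\\
\hline
 &\multicolumn{3}{c|}{$x=3/4$}&\multicolumn{3}{c|}{$x\to1$}\\
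\cline{2-7}
 &lower&model&upper&lower&model&upper\\
\hline
$\bar s_K(x)/u_K(x)$, valence&1&2.94&10.95&1&2.06&16\\
$\hat\phi(x)/\hat\phi(\bx)$&1&1.71&2.86&1&1.73&4\\
$\phi(x)/\phi(\bx)$&0.71&1.22&2.05&0.5&0.86&2\\
\hline
\multicolumn{7}{|l|}{$m_1=440$, $m_2=220$, $m_R=600$, $M=494$ (in MeV)}\\
\hline\hline
\end{tabular}
\end{center}

The last row shows that the asymmetry of the leading-twist DA changes sign between $x=3/4$ and $x=1$. The cause is the spin factor $A(x)$, which favors the light quark and is absent from $\hat\phi$. The reversal at the endpoints occurs for every admissible two-pole vertex, since Eq.~(\ref{cf1}) gives
\begin{equation}
\frac{\phi(1)}{\phi(0)}=\frac{t_2/\sinh t_2}{t_1/\sinh t_1}<1,\qquad t_i=\ln\frac{m_R}{m_i}.
\end{equation}
For $m_R\to\infty$ the DA becomes proportional to $A(x)$. Even its first moment is then reversed: $\langle\xi\rangle\to-(m_1-m_2)/[3(m_1+m_2)]$. The PDFs keep their ordering for every $m_R\ge m_1$, so the DA and the PDF of one meson can lean in opposite directions.

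Equation~(\ref{cf1}) also holds for equal masses. For the pion ($m_1=m_2=220$~MeV, $M=140$~MeV) it gives $\phi(0)/\phi(1/2)=0.66$. The closeness to the asymptotic form $6x\bx$ reported in Ref.~\cite{MAT} is thus a property of $\hat\phi$, with its explicit factor $x\bx$. The axial-current DA of the model is much flatter. The poor endpoint behavior of this vertex was noted for the pion PDF in Ref.~\cite{FPPS}.

In summary, the asymmetry computed in Ref.~\cite{MAT} for one vertex follows from $m_s>m_u$ for every admissible vertex, and Eqs.~(\ref{b1})--(\ref{b3}) give its exact limits. These are theorems about constituent models with constant masses, and they make no claim about QCD itself. The upper bounds concern valence quantities with admissible vertices, and Theorem~3 concerns spin-independent kernels. The extension to the fermionic ladder equation, with its coupled Dirac structures, and to running quark masses remains open.

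\end{document}
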